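\documentclass[11pt]{amsart}
\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\dig}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Regular subsets of the reals up to interdefinability}
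\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the expansions of the real ordered additive group by a subset of $[0,1]^d$ whose base-$r$ representations are accepted by a B\"uchi automaton, with no assumption on topology or dimension. Apart from the family $(\R,<,+,0,1,r^{-\ell\N})$, exactly six structures occur. Among these expansions NIP and NTP$_2$ coincide, and they hold exactly for the reducts of the expansion by $r^{-\N}$ and $\Z[1/r]\cap[0,1]$. Every regular Cantor set defines all regular subsets of $[0,1]^d$, which answers a question of Balderrama and Hieronymi. The method also extends the dichotomy of Bell, Block Gorman and Schulz for automatic subsets of $\N$ to subsets of $\N^d$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the expressive power of a single $r$-regular set over the real ordered additive group. We list all the structures that arise in this way, and determine which of them are tame.

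A B\"uchi automaton is a finite-state machine whose inputs are infinite strings. It accepts a string when some run visits an accepting state infinitely often. By reading the digits of $d$ real numbers in parallel, such a machine describes a subset of $[0,1]^d$. Fix an integer $r\ge2$ and write $[r]=\{0,\dots,r-1\}$.

\begin{defn}
A set $A\subseteq[0,1]^d$ is \emph{$r$-regular} if some B\"uchi automaton over $[r]^d$ accepts exactly the base-$r$ representations of the points of $A$.
\end{defn}

Replacing $r$ by a power does not change this notion, so we assume that \emph{$r$ is not a perfect power}. ``Definable'' means definable without parameters unless we say otherwise. Put
\[
\calR=(\R,<,+,0,1),\qquad \calR_A=(\calR,A),\qquad \calR_{r,\ell}=(\calR,r^{-\ell\N}).
\]

Bell and Block Gorman \cite{BBG} studied $\calR_A$ under the hypothesis that the closure of each coordinate projection of $A$ has Hausdorff dimension less than $1$. They proved that d-minimality, NIP and NTP$_2$ are then each equivalent to sparsity of $A$, that is, to polynomial growth of the number of prefixes of its representations. In the non-sparse case they define a Cantor set, and they then apply work of Hieronymi and Walsberg \cite{HW}. Their hypothesis excludes every set that contains a segment and every set that is somewhere dense.

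Balderrama and Hieronymi \cite{BH} had earlier shown that certain missing-digit Cantor sets define the base-$r$ digit predicate $V_r$, and hence all $r$-regular sets. They asked whether every $r$-regular Cantor set does so. Over the integers, Bell, Block Gorman and Schulz \cite{BBGS} proved that an $r$-automatic subset of $\N$ either is definable in $(\N,+,r^\N)$ or defines all $r$-automatic sets.

Our main result treats every $r$-regular set. Let $\Lambda=\Z[1/r]$ and
\[
U=r^{-\N},\qquad D=\Lambda\cap[0,1],\qquad
E=[0,1]\cap\Big(\Big\{\sum_{k\ge1}\sigma_kr^{-2k}:\sigma_k\in\{0,1\}\Big\}+\Lambda\Big).
\]
Thus $E$ consists of the numbers whose base-$r^2$ digits are eventually all $0$ or $1$.

\begin{theoremA}[Theorem \ref{classification}]\label{A}
If $A\subseteq[0,1]^d$ is $r$-regular, then $\calR_A$ is interdefinable with exactly one of
\[
\calR,\quad \calR_{r,\ell}\ (\ell\ge1),\quad (\calR,D),\quad(\calR,D,U),\quad(\calR,E),\quad(\calR,E,U),\quad(\calR,V_r).
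\]
Which one it is can be computed from an automaton for $A$.
\end{theoremA}

This gives the unconditional form of the main theorem of \cite{BBG}. The equivalence of NIP with NTP$_2$ survives. Their equivalence with d-minimality fails, as $A=D$ shows.

\begin{theoremA}[Corollary \ref{tameness}]\label{B}
For every $r$-regular $A\subseteq[0,1]^d$, the following are equivalent:
\begin{enumerate}
\item $A$ is definable in $(\calR,D,U)$;
\item $\calR_A$ has NIP;
\item $\calR_A$ has NTP$_2$;
\item $\calR_A$ does not define $E$.
\end{enumerate}
Moreover, $\calR_A$ is d-minimal if and only if $A$ is definable in some $\calR_{r,\ell}$, if and only if $\calR_A$ does not define $D$.
\end{theoremA}

A \emph{Cantor set} is a nonempty compact subset of $\R$ with neither interior nor isolated points. The next statement answers the question from \cite{BH} affirmatively.

\begin{theoremA}[Corollary \ref{closed}]\label{C}
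Let $A\subseteq[0,1]^d$ be $r$-regular. Then $\calR_A$ defines a Cantor set if and only if it defines $V_r$. If $A$ is a Boolean combination of closed sets, then $\calR_A$ is interdefinable with $\calR$, some $\calR_{r,\ell}$, or $(\calR,V_r)$.
\end{theoremA}

Finally, the argument transfers to the integers. The case $d=1$ below is the theorem of \cite{BBGS}. The general case was left open by Schulz \cite{Sch}, whose results give it for sets with $o(n)$ points in $[0,n]^d$.

\begin{theoremA}[Theorem \ref{integers}]\label{D}
If $X\subseteq\N^d$ is $r$-automatic, then either $X$ is definable in $(\N,+,r^\N)$, or $(\N,+,X)$ defines all $r$-automatic sets.
\end{theoremA}

Several of our tools come from earlier work. The use of local periods goes back to Muchnik \cite{Mu}, and B\`es and Choffrut \cite{BC} use local cones to study definability in $\calR$. Sums of a non-sparse set are used to reach $V_r$ in \cite{BH,BBGS}. Lemma \ref{powers} is a variant of a proposition in \cite[\S3]{BBG}, and Lemma \ref{closure} is in the spirit of Friedman and Miller \cite{FM}. The passage to a minimal bad cone in Theorem \ref{dichotomy} is modelled on Federer's dimension reduction \cite{Fe}.

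\subsection{Background on automata theory.}
A \emph{power} of $r$ means $r^\ell$ with $\ell\ge1$. Given a base $b$, we write $[u]\in\N^d$ for the value of a finite word $u$ over $[b]^d$. We write $\nu(w)=\sum_{i\ge1}w_ib^{-i}$ for the value of an infinite word. The predicate $V_r(x,u,k)$ says that $x\in[0,1]$, that $u=r^{-n}$ with $n\ge1$, and that $k$ is the $n$-th digit of some base-$r$ representation of $x$.

\begin{fact}[\cite{BRW}]\label{brw}
A subset of $[0,1]^d$ is $r$-regular if and only if it is definable in $(\calR,V_r)$. The correspondence is effective, and the theory of $(\calR,V_r)$ is decidable.
\end{fact}

We call an arbitrary subset of $\R^d$ \emph{regular} if it is definable in the expansion of $(\calR,\Z)$ by the digit predicate for all reals and all positions. By \cite{BRW}, this agrees with $r$-regularity on $[0,1]^d$. Regular sets are closed under first-order definitions, and $\Lambda$ is regular.

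\begin{fact}[\cite{Bu}; see \cite{PP}]\label{buchi}
Let $L\subseteq\Sigma^\omega$ be accepted by a B\"uchi automaton.
\begin{enumerate}
\item $L$ is a finite union of sets $VW^\omega$ with $V,W$ regular languages.
\item There is a morphism $h$ from $\Sigma^+$ onto a finite semigroup $\sfS$ such that membership of $u_1u_2\cdots$ in $L$ depends only on the sequence $h(u_1),h(u_2),\dots$.
\item Every infinite word factors as $vu_1u_2\cdots$ with all $h(u_i)$ equal to a single idempotent.
\item If idempotents $e,f\in\sfS$ generate the same two-sided ideal, then $e=st$ and $f=ts$ for some $s,t\in\sfS$.
\end{enumerate}
\end{fact}

\subsection{Background on tameness.}
We refer to \cite{Si} for NIP and NTP$_2$, and to \cite{Mi} for d-minimality. NIP implies NTP$_2$. It means that each definable family has finite VC dimension, a property preserved by Boolean combinations. In a d-minimal structure, a definable subset of $\R$ without interior is a finite union of discrete sets, so $D$ is not definable.

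\begin{fact}[\cite{vdD,Mi,GH}]\label{known}
Each $\calR_{r,\ell}$ is d-minimal and has NIP.
\end{fact}

\section{Preliminaries on piecewise invariant sets}

From here through Section \ref{secclass}, $\calM$ denotes an expansion of $\calR$ by regular sets. We use the supremum norm $|x|$, and put $B=[-1,1]^d$. A set is \emph{semilinear} if it is definable in $\calR$.

\begin{lem}\label{basic}
Let $X\subseteq\R^d$ be bounded and regular.
\begin{enumerate}[(a)]
\item For bounded $Q\subseteq\R^d$, there are finitely many sets $(r^nX-m)\cap Q$ with $n\in\N$, $m\in\Z^d$.
\item If $X\neq\emptyset$, then $X$ has a rational point. In particular, finite regular sets lie in $\Q^d$.
\item For some power $R$ of $r$, we have $x\in X\iff x/R\in X$ for all $x$ near $0$.
\item Either $X\subseteq M^{-1}\Lambda^d$ for some integer $M\ge1$, or there are $a,c\in\Q^d$ with $c\ne0$ and a power $R$ of $r$ such that $a+c\sum_{k\ge1}\sigma_kR^{-k}\in X$ for all $\sigma\in\{0,1\}^\omega$.
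\end{enumerate}
\end{lem}
\begin{proof}
Cutting along the integer grid, we may assume in (a) that $X\subseteq Q=[0,1)^d$. A nonempty set of the given form is then determined by the states reached after reading the $n$-digit representation of $m$. Part (c) follows from (a) with $m=0$ and $Q=B$.

For (b) and (d) we may assume $X\subseteq[0,1]^d$ and use Fact \ref{buchi}(1). Each nonempty $VW^\omega$ contains an eventually periodic word, which gives (b). If some $W^+$ contains two different words of the same length, we get the second alternative of (d). Otherwise each $W^\omega$ is a single periodic word, and we get the first.
\end{proof}

\begin{lem}\label{powers}
If $\calM$ defines an infinite bounded set $Y\subseteq\R$ with countable closure, then it defines $U$. If $Y=\{r^{-n}:n\in J\}$, then $\calM$ defines $r^{-p\N}$, where $p$ is the least eventual period of $J$.
\end{lem}
\begin{proof}
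The accumulation points of $Y$ form a nonempty countable compact set. It has an isolated point, which is rational by Lemma \ref{basic}(b). After translating, reflecting and truncating, we may assume that $Y\subseteq(0,1]$ and that $0$ is its only accumulation point. For the second assertion this holds already.

By Lemma \ref{basic}(b,c), $Y$ agrees near $0$ with a set $Y^*=\{c_1,\dots,c_k\}R^\Z$, where $c_i\in\Q_{>0}$. Let
\[
G=\{x>0:c_1x,\dots,c_kx\in Y^*\}=\{x>0:xY^*\subseteq Y^*\}.
\]
This is a multiplicatively closed finite union of cosets of $R^\Z$ in $\Q_{>0}$. So it is a group in which every element has a power in $R^\Z$. Since $r$ is not a perfect power, $G=r^{p\Z}$ for some $p\ge1$. Near $0$ the set $G$ is definable from $Y$, so $r^{-p\N}$ and $U$ are definable. The second description of $G$ identifies $p$ in the second assertion.
\end{proof}

For integers $k,M\ge1$, let
\[
S(k,M)=\Big\{\frac1M\sum_{i=1}^k(u_i-v_i):u_i,v_i\in U\cup\{0\}\Big\}.
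\]
This set is compact, countable, definable in $(\calR,U)$, and closed under division by $r$. A \emph{standard set} is either some $S(k,M)$ or a finite subset of $\Q$. Any set obtained from standard sets by finitely many unions, sums and rational dilations lies in a standard set.

\begin{defn}
An \emph{arrangement} in $\R^d$ is a pair $(\Phi,S)$, where $\Phi$ is a finite set of nonzero rational linear forms and $S$ is a standard set. Points $x,x'$ lie in the same \emph{face} if $\phi(x)-s$ and $\phi(x')-s$ have the same sign for all $\phi\in\Phi$ and $s\in S$.

A set $X\subseteq\R^d$ is \emph{polyhedral} if it is a union of faces of an arrangement. It is \emph{piecewise invariant} if there are an arrangement and an integer $N\ge1$ such that $x\in X\iff x'\in X$ whenever $x,x'$ lie in the same face and $x'-x\in N\Lambda^d$. In either case, $X$ has \emph{finite type} if $S$ can be taken finite.
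\end{defn}

Since $S$ is compact, each face is a relatively open convex polyhedron, cut out by at most $2|\Phi|$ conditions $\phi=s$, $\phi<s$ or $\phi>s$. There are countably many faces. For each face, $N\Lambda^d$ is dense in the rational subspace parallel to it.

We need one variant of the definition. Call $X$ \emph{symmetric} if it satisfies the definition of piecewise invariance with $x'-x$ replaced by $x'-\theta(x)$. Here $\theta$ ranges over all $\Q$-linear automorphisms of $\R$ fixing $1$, acting coordinatewise.

\begin{lem}\label{closure}
Consider any one of the following five classes: polyhedral sets, piecewise invariant sets, either of these with finite type, and symmetric sets. Every set definable in an expansion of $\calR$ by members of the class belongs to the class.
\end{lem}
\begin{proof}
Semilinear sets belong to each class. Closure under Boolean operations and rational affine preimages follows by enlarging $\Phi$ and $S$ and replacing $N$ by a multiple. It remains to project a set $X\subseteq\R^d\times\R$ to $\R^d$.

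After rescaling and enlarging, we may assume that the forms involving the last variable $y$ are $y-\psi_1(x),\dots,y-\psi_n(x)$, with $n\ge1$ and $S\neq\emptyset$. Take an arrangement in $\R^d$ whose forms are those not involving $y$ and the nonzero $\psi_i-\psi_j$, and whose standard set contains $S\cup(S-S)$. Choose a multiple $N'$ of $N$ with $\psi_i(N'\Lambda^d)\subseteq N\Lambda$ for all $i$.

Let $x,x'$ lie in the same face, with $x'-\theta(x)\in N'\Lambda^d$. (Take $\theta=\mathrm{id}$ for piecewise invariant sets, and omit all congruences for polyhedral sets.) The map $\psi_i(x)+s\mapsto\psi_i(x')+s$ is an order isomorphism between the compact sets $\bigcup_i(\psi_i(x)+S)$ and $\bigcup_i(\psi_i(x')+S)$. It therefore matches their complementary intervals.

Suppose $(x,y)\in X$. If $y=\psi_i(x)+s$, put $y'=\psi_i(x')+s$. Otherwise choose $y'\in\theta(y)+N\Lambda$ in the complementary interval matching that of $y$. In both cases $(x,y)$ and $(x',y')$ share a face and $y'-\theta(y)\in N\Lambda$. Hence $(x',y')\in X$.
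\end{proof}

\begin{lem}\label{constructible}
A piecewise invariant set that is a Boolean combination of closed sets is polyhedral.
\end{lem}
\begin{proof}
On a face $F$, either the set or its complement has interior in $F$. By invariance under a dense group of translations, it is all of $F$.
\end{proof}

\begin{lem}\label{defD}
Suppose that $\calM$ defines a set $X$ that is piecewise invariant for an arrangement, but is not a union of faces of that arrangement. Then $\calM$ defines $D$.
\end{lem}
\begin{proof}
By Lemma \ref{basic}(b), some face contains rational points $x\in X$ and $y\notin X$. The set $\{t\in[0,1]:x+t(y-x)\in X\}$ is the trace on $[0,1]$ of an $N'\Lambda$-invariant set, for some $N'\ge1$. Divide that set by a number $N'r^{-n}\le1$. We obtain a $\Lambda$-invariant set $T\notin\{\emptyset,\R\}$ such that $T\cap[0,1]$ is definable.

The group $G=\{t:T+t=T\}$ is proper and contains $\Lambda$, and $G\cap[0,1]$ is definable. Apply Lemma \ref{basic}(d) to $G\cap[0,1]$. In the second alternative, $G$ contains all $c\sum\sigma_kR^{-k}$. Sums of $R-1$ such numbers fill an interval, so $G=\R$, which is false. Hence $\Lambda\subseteq G\subseteq M^{-1}\Lambda$. It follows that $G=k^{-1}\Lambda$ for some $k$, and so $D$ is definable.
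\end{proof}

\begin{lem}\label{poly}
If $P$ is regular and polyhedral, then $(\calR,U,P)$ is interdefinable with some $\calR_{r,\ell}$.
\end{lem}
\begin{proof}
The elements of a standard set are parametrized by tuples from $U$, definably in $(\calR,U)$. So finitely many $(\calR,U)$-definable families $(F_{\bar u})_{\bar u\in U^n}$ include all the faces. Over $(\calR,U)$, the set $P$ is interdefinable with the sets $\{\bar u:F_{\bar u}\subseteq P\}$. Splitting by order type and taking least common multiples at the end, we may assume that $P\subseteq\{\bar u\in U^n:u_1\ge\dots\ge u_n\}$.

Write $u_i=r^{-(g_1+\dots+g_i)}$ and regard $P$ as a set of tuples $\bar g\in\N^n$. Increasing a positive $g_i$ lengthens one run of zero letters in the terminating representation of $\bar u/r$. By pumping, there are $t,\ell_0\ge1$ such that membership in $P$ is unchanged when any $g_i\ge t$ is increased by $\ell_0$.

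Fixing all coordinates of $\bar g$ but one gives a set $J\subseteq\N$ whose least eventual period divides $\ell_0$, and $\{r^{-g}:g\in J\}$ is definable. Let $\ell$ be the least common multiple of all these periods. By Lemma \ref{powers}, $r^{-\ell\N}$ is definable. Conversely, each $J$ has period $\ell$ from $t$ onward. So $P$ is a Boolean combination of conditions $g_i=j$ and $g_i\equiv j\pmod\ell$, which are definable in $\calR_{r,\ell}$.
\end{proof}

\begin{defn}
A \emph{tail set} is a regular subset of $\R^d$ that is $N\Lambda^d$-invariant for some $N\ge1$. A set is \emph{locally definable} if its intersection with every bounded rational box is definable.
\end{defn}

An $N\Lambda^d$-invariant set is determined by its trace on $[0,N]^d$. Hence, by Lemma \ref{basic}(a), a tail set $T$ satisfies $bT=T$ for some power $b$ of $r$.

\begin{prop}\label{normal}
Let $X$ be regular and piecewise invariant for $(\Phi,S)$. Then $X$ is a finite union of sets $P_i\cap T_i$, where $P_i$ is a regular union of faces and $T_i$ is a tail set that is locally definable in $(\calR,D,X)$.
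\end{prop}
\begin{proof}
The faces are given by linear systems with finitely many possible left sides. The right sides are bounded and lie in a fixed group $M_0^{-1}\Lambda$. By Cramer's rule, some bounded open rational box $O$ meets every face, and some $M^{-1}\Lambda^d$ is dense in every face.

For a face $F$, put $T_F=(X\cap F\cap O)+N\Lambda^d$. This tail set is locally definable in $(\calR,D,X)$, and $X\cap F=T_F\cap F$. Write $F(x)$ for the face of $x$. The relation $z\in T_{F(x)}$ is regular, so each set $\{x:T_{F(x)}=T_F\}$ is regular. It suffices to show that there are finitely many $T_F$.

Let $\Omega=\{(x,z)\in O\times[0,N]^d:z\in T_{F(x)}\}$. Given $F$, choose $x\in F\cap O\cap M^{-1}\Lambda^d$. For large $n$ we have $r^nx=m+t$, with $m\in\Z^d$ and $t\in M^{-1}\Z^d\cap[0,1)^d$. The fiber over $t$ of
\[
(r^n\Omega-(m,0))\cap([0,1]^d\times[0,N]^d)
\]
is $r^nT_F\cap[0,N]^d$. By Lemma \ref{basic}(a), $r^nT_F$ therefore belongs to a fixed finite collection of tail sets. Each of these has a finite orbit under $r^\Z$.
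\end{proof}

\section{Self-similar cones and the digit predicate}

We now show that a bounded regular set that does not define $V_r$ is piecewise invariant. The first lemma is our way of producing $V_r$.

\begin{lem}\label{lattice}
Let $(Y_\eps)_{0<\eps\le1}$ be a family of subsets of $\R$ definable in $\calM$. Suppose that there are $M\ge1$, $c>0$ and $R=r^\ell$ such that for all $n,k\in\N$:
\begin{enumerate}[(i)]
\item $Y_\eps\subseteq M^{-1}r^{-n}\Z$ whenever $r^{-n}\le\eps$;
\item $c\sum_{i=1}^k\sigma_iR^{-i}\in Y_\eps$ whenever $\eps\le R^{-k}$ and $\sigma\in\{0,1\}^k$.
\end{enumerate}
Then $\calM$ defines $V_r$.
\end{lem}
\begin{proof}
The number $J=cM$ is a positive integer. For $k\ge1$ and $R^{-k-1}<\eps\le R^{-k}$, the least positive element of $Y_\eps$ has the form $jM^{-1}R^{-k-1}$ with $1\le j\le JR$. These least elements form a definable bounded set whose only accumulation point is $0$. By Lemma \ref{powers}, $U$ is definable.

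For $u\in U$, let $H_u$ be the sum of $\{0,u,\dots,Ju\}$ and $R-1$ copies of $MY_u$. Then $H_u\subseteq u\Z$. If $u=R^{-k}$, the sum of the copies contains $Ju\{0,\dots,R^k-1\}$, so $H_u\supseteq u\Z\cap[0,1]$. Hence for all $u\in U$,
\[
u\Z\cap[0,1]=[0,1]\cap\bigcup_{0\le j<\ell}r^jH_{u/r^j}.
\]
Finally, for $u\in U\setminus\{1\}$ and $k\in[r]$, the relation $V_r(x,u,k)$ holds exactly when $y+ku\le x\le y+(k+1)u$ for some $y\in ru\Z\cap[0,1)$.
\end{proof}

Put $I=[0,1]^d$ and $Q=[-2,2]^d$. The next lemma says that, modulo its periods, a self-similar set can occur in a regular set only at lattice positions.

\begin{lem}\label{cone}
Let $C\subseteq\R^d$ satisfy $RC=C$ for a power $R$ of $r$, and suppose that $C\cap B$ is regular. Let $\Pi$ be the real span of $G=\{t\in\Q^d:C+t=C\}$.
\begin{enumerate}[(a)]
\item $C$ is invariant under $N\Lambda^d\cap\Pi$ for some $N\ge1$.
\item Let $W$ be bounded and regular, and let $\mu$ be an integer linear form vanishing on $\Pi$. Put
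\[
Z_\eps=\{x\in Q:(W-x)\cap\eps B=C\cap\eps B\}.
\]
Then there is $M\ge1$ such that $\mu(Z_\eps)\subseteq M^{-1}r^{-n}\Z$ whenever $r^{-n}\le\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $G$ contains a finite-index subgroup of $\Z^d\cap\Pi$. It is a $\Lambda$-module because $RG=G$. This gives (a).

For (b), consider the regular set
\[
P=\{t\in\tfrac12B\setminus\Pi:(C-t)\cap\tfrac12B=C\cap\tfrac12B\}.
\]
Suppose it accumulates at $0$. By Lemma \ref{basic}(b,c), it then contains $cR_1^{-k}$ for all $k\in\N$, for some rational $c$ and some power $R_1$ of $R$. Dilating by $R_1^k$ shows that $C-c$ and $C$ agree on $\frac12R_1^kB$ for every $k$. So $c\in G\subseteq\Pi$, a contradiction. Hence $P$ misses $\delta B$ for some $\delta\in(0,\frac12)$.

Let $x\in Z_{R^{-k}}$, and write $R^kx=m+t$ with $m\in\Z^d$ and $t\in I$. The set $W'=(R^kW-m)\cap Q$ is one of finitely many, and $t$ lies in the regular set
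\[
O(W')=\{t\in I:(W'-t)\cap B=C\cap B\}.
\]
Suppose $t,t'\in O(W')$ and $|t-t'|\le\delta$. For $z\in\frac12B$ we have
\[
z\in C\iff z+t\in W'\iff z+t-t'\in C,
\]
so $t-t'\in\Pi$. Thus $\mu(O(W'))$ is finite, and hence rational. Let $M_0$ be a common denominator over all $W'$. Then $\mu(Z_{R^{-k}})\subseteq M_0^{-1}R^{-k}\Z$. Since $Z_\eps$ grows as $\eps$ decreases, $M=M_0R$ works.
\end{proof}

\begin{thm}\label{dichotomy}
If $\calM$ does not define $V_r$, then every bounded set $A$ definable in $\calM$ is piecewise invariant.
\end{thm}
\begin{proof}
Suppose not. We may assume $A\subseteq I$. We use Lemma \ref{closure} throughout.

\emph{Step 1: a minimal bad window.} A \emph{window} is a set $(r^nA-m)\cap Q$ with $n\in\N$ and $m\in\Z^d$. There are finitely many windows, and all are definable. Let $\calF$ be the semigroup of maps $f(x)=r^{-j}(x+m)$ with $j\ge1$, $m\in\Z^d$ and $f(Q)\subseteq Q$. If $W$ is a window, so is $W^f=f^{-1}(W)\cap Q$, and $(W^f)^g=W^{f\circ g}$.

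Call $W$ \emph{bad} if $W\cap I$ is not piecewise invariant. Thus $A$ is a bad window. The maps $f_a(x)=(x+a)/r$, for $a\in[r]^d$, belong to $\calF$, and the cubes $f_a(I)$ tile $I$. So whenever $W$ is bad, some $W^{f_a}$ is bad.

Choose a bad $W_*$ for which the set $\mathcal C$ of bad windows of the form $W_*^g$ is minimal. Every member of $\mathcal C$ then leads to every member of $\mathcal C$ under $\calF$. Following the maps $f_a$ inside $\mathcal C$ until a window repeats, we find a bad $W$ with two properties:
\begin{itemize}
\item $W^f=W$ for some $f\in\calF$ whose fixed point $p$ lies in $I\cap\Q^d$;
\item whenever $W^g$ is bad, $W^{g\circ g'}=W$ for some $g'\in\calF$.
\end{itemize}
Let $1/R$ be the ratio of $f$. Since $W^f=W$ and $p+B\subseteq Q$, there is a unique set $C$ with $RC=C$ and $C\cap(Q-p)=W-p$. Let $\Pi$ and $N$ be as in Lemma \ref{cone}.

\emph{Step 2: if $W^g=W$, then the fixed point $q$ of $g$ lies in $p+\Pi$.} Replace $f$ and $g$ by iterates with a common ratio $1/R_1$, where $R_1$ is a power of $R$. For $\sigma\in\{0,1\}^k$ let $h=h_1\circ\dots\circ h_k$, where $h_i=g$ if $\sigma_i=1$ and $h_i=f$ otherwise. Then $W^h=W$, so $h(p)\in Z_{R_1^{-k}}$ in the notation of Lemma \ref{cone}. Moreover,
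\begin{equation}\label{hp}
h(p)=p+(R_1-1)(q-p)\sum_{i=1}^k\sigma_iR_1^{-i}.
\end{equation}
If $q-p\notin\Pi$, choose an integer form $\mu$ vanishing on $\Pi$ with $\mu(q-p)>0$. The definable family $Y_\eps=\mu(Z_\eps)-\mu(p)$ satisfies Lemma \ref{lattice}(i) by Lemma \ref{cone}, and satisfies (ii) by \eqref{hp}. So $\calM$ defines $V_r$, a contradiction.

\emph{Step 3: $C\cap P$ is piecewise invariant for each compact semilinear $P$ disjoint from $\Pi$.} If $W^g$ is bad, then $W^{g\circ g'}=W$ for some $g'$. The fixed point of $g\circ g'$ lies in $g(Q)$, so $g(Q)$ meets $p+\Pi$ by Step 2.

By self-similarity we may assume $P\subseteq\frac12B$. For large $j$, each grid cube of side $r^{-j}$ that meets $p+P$ has the form $g(I)$, where $g\in\calF$ and $g(Q)$ misses $p+\Pi$. Then $W^g$ is not bad, so $W\cap g(I)$ is piecewise invariant. Finitely many such cubes cover $p+P$.

\emph{Step 4: conclusion.} Let $\pi$ be a rational linear projection of $\R^d$ with kernel $\Pi$. Put
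\[
P=\{x:R^{-1}\le|\pi x|\le1,\ |x-\pi x|\le1\},\qquad C_0=\{x\in C:R^{-1}\le|\pi x|\le1\}.
\]
The group $N\Lambda^d\cap\Pi$ is dense in $\Pi$ and preserves $C$, so $C_0=(C\cap P)+(N\Lambda^d\cap\Pi)$. Hence $C_0$ is piecewise invariant. Choose witnesses $\Phi$, $S=S(k,M)$ and $N'$ such that $\Phi$ contains the nonzero coordinates of $\pi$, $\pm1\in S$, and $N\mid N'$.

Let $x,x'$ share a face, with $x'-x\in N'\Lambda^d$ and $|\pi x|\le1$. If $\pi x=0$, then $\pi x'=0$, and $x\in C\iff x'\in C$ by Lemma \ref{cone}(a). Otherwise choose $n\in\N$ with $R^{-1}\le|\pi R^nx|\le1$. Since $S/r\subseteq S$, the points $R^nx$ and $R^nx'$ share a face. They also differ by an element of $N'\Lambda^d$. Therefore
\[
x\in C\iff R^nx\in C_0\iff R^nx'\in C_0\iff x'\in C.
\]
So $\{x\in C:|\pi x|\le1\}$ is piecewise invariant. By dilation, so is $C\cap(I-p)$. This contradicts the badness of $W$.
\end{proof}

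\begin{prop}\label{finitetype}
If $\calM$ does not define $U$, then every bounded definable set $X\subseteq\R^d$ is piecewise invariant of finite type.
\end{prop}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Since $\calM$ cannot define $V_r$, the set $X$ is piecewise invariant, with witnesses $\Phi,S,N$. Let $Z$ be the set of points having no neighborhood within which membership in $X$ is invariant under $N\Lambda^d$. This set is compact and is covered by the hyperplanes $\phi^{-1}(s)$ with $\phi\in\Phi$, $s\in S$.

The set $Z$ is definable. This is clear if $D$ is definable. Otherwise $X$ is a union of faces by Lemma \ref{defD}; the open faces have dense union, so $Z$ is then the topological boundary of $X$. By Theorem \ref{dichotomy} and Lemma \ref{constructible}, $Z$ is polyhedral.

For $\phi\in\Phi$, let $S_\phi$ be the set of $s$ such that $\emptyset\ne Z\cap O\subseteq\phi^{-1}(s)$ for some open box $O$. Rational boxes suffice here, so $S_\phi$ is countable. It is also polyhedral by Lemma \ref{closure}, so it lies in a standard set. By Lemma \ref{powers} it is finite, and hence rational. The Baire category theorem shows that the hyperplanes $\phi^{-1}(s)$ with $s\in S_\phi$ cover a dense subset of $Z$. Being finitely many, they cover $Z$.

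These hyperplanes cut $\R^d$ into finitely many convex open cells. If $x,x'$ lie in one cell and $x'-x\in N\Lambda^d$, divide the segment between them into $r^n$ equal steps with $n$ large. Local invariance then gives $x\in X\iff x'\in X$. On each of the hyperplanes, the induction hypothesis applies in rational affine coordinates.
\end{proof}

\section{Tail sets and the tree property}

In this section we assume that $\calM$ defines $D$. Call a tail set \emph{linear} if it is a Boolean combination of sets $\{x:\phi(x)\in c+\Lambda\}$, where $\phi$ is a rational linear form and $c\in\Q$. Linear tail sets are locally definable in $(\calR,D)$. By Lemma \ref{basic}(d), countable tail sets are linear.

Locally definable tail sets are closed under Boolean operations and rational affine preimages. They are closed under coordinate projections too, since invariance lets us bound the quantifier. In particular, they are closed under sums.

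\begin{thm}\label{tail}
If some nonlinear tail set is locally definable in $\calM$, then every tail set is locally definable in $\calM$, and $\calM$ has TP$_2$.
\end{thm}

The proof extracts simpler and simpler sets from the given one, until we reach a copy of the Boolean algebra $\calP(\N)/\mathrm{fin}$.

Let $T\subseteq\R^d$ be regular and $\Lambda^d$-invariant. Choose a power $b$ of $r$ with $bT=T$, and let $\Sigma=[b]^d$. Membership in $\nu^{-1}(T)$ is unaffected by deleting a prefix. Take $h:\Sigma^+\to\sfS$ as in Fact \ref{buchi}. For some $n$, the set $h(\Sigma^n)$ is idempotent in the finite semigroup of subsets of $\sfS$. Replacing $b$ by $b^n$ and $\sfS$ by $h(\Sigma^n)$, we may assume that \emph{every element of $\sfS$ is the image of a letter}.

An idempotent $e$ is \emph{accepting} if $\nu(u_1u_2\cdots)\in T$ whenever all $h(u_i)=e$. A word $u$ is \emph{$e$-admissible} if $e\in\sfS h(u)\sfS$. Let $X_e$ be the set of infinite words all of whose finite factors are $e$-admissible, and let $K_e$ be its image under $\nu$ in $\T^d=\R^d/\Z^d$. Write $K_e(u)$ for the image of the words of $X_e$ that begin with $u$. These sets are compact. Let $K$ be the union of the $K_e$ with $e$ accepting, and call $T$ \emph{thin} if $K\ne\T^d$.

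\begin{lem}\label{semigroup}
With this notation:
\begin{enumerate}[(a)]
\item If $x\in T$, there is an accepting $e$ such that $b^nx\in K_e$ for all large $n$.
\item If $u,u'$ are $e$-admissible, there are letters $\alpha,\beta,\gamma$ such that $h(\alpha u\beta)=e$ and $u\gamma u'$ is $e$-admissible. Moreover, $b^{|u|+1}K_e(u)=K_e=bK_e$.
\item One of $T$ and $\R^d\setminus T$ is thin.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Fact \ref{buchi}(3). For (b), write $e=s\,h(u)\,t=s'h(u')t'$, and choose letters with images $s$, $t$ and $ts'$. By the pigeonhole principle, each $w\in X_e$ then has $u\gamma w\in X_e$ for some letter $\gamma$. Together with the shift invariance of $X_e$, this gives the two equalities.

For (c), suppose that each accepting $e$ has an inadmissible word. The concatenation of these words determines an open cube that misses $K$, so $T$ is thin. Hence if (c) fails, there are an accepting $e$ and a non-accepting $f$ for which all words are admissible. By Fact \ref{buchi}(4), $e=h(\alpha\beta)$ and $f=h(\beta\alpha)$ for some letters $\alpha,\beta$. This is impossible, since $(\alpha\beta)^\omega=\alpha(\beta\alpha)^\omega$.
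\end{proof}

\begin{lem}\label{line}
Under the hypothesis of Theorem \ref{tail}, some locally definable $\Lambda$-invariant tail subset of $\R$ is uncountable and has uncountable complement.
\end{lem}
\begin{proof}
Take a nonlinear locally definable tail set $T\subseteq\R^d$ with $d$ minimal. After dilating and complementing, we may assume that it is $\Lambda^d$-invariant and thin. If $d=1$ we are done, so let $d\ge2$.

Let $O=\T^d\setminus K$. Choose a real trigonometric polynomial that has positive mean and is negative outside $O$. Let $\Psi$ be the finite set of primitive integer vectors parallel to its nonzero frequencies. Suppose $v\in\Z^d$ satisfies $\psi\cdot v\ne0$ for all $\psi\in\Psi$. Then the polynomial has positive mean along every line with direction $v$, so every such line meets $O$.

Call $[u]-[u']$ an \emph{$e$-difference} if $|u|=|u'|$ and $h(u)=h(u')=e$. Suppose that for each accepting $e$, some $\psi_e\in\Psi$ annihilates all $e$-differences. Let $\alpha$ be a letter with image $e$, and put $c_e=\psi_e\cdot\nu(\alpha^\omega)\in(b-1)^{-1}\Z$. Then $\psi_e\cdot\nu(u_1u_2\cdots)=c_e$ whenever all $h(u_i)=e$. So $T$ is covered by the sets $\{x:\psi_e\cdot x\in c_e+\Lambda\}$. After a change of coordinates in $\mathrm{GL}_d(\Z)$, the trace of $T$ on such a set is $T'\times(c_e+\Lambda)$, where $T'\subseteq\R^{d-1}$ is a locally definable tail set. By minimality $T'$ is linear. Then $T$ is linear, a contradiction.

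So there is an accepting $e$ such that no $\psi\in\Psi$ annihilates all $e$-differences. If $v_1,v_2$ are $e$-differences, concatenation shows that so is $b^nv_1+v_2$ for all large $n$. Hence there is a single $e$-difference $v=[u]-[u']$ with $\psi\cdot v\ne0$ for all $\psi\in\Psi$. Put $x_0=\nu((u')^\omega)$ and $T'=\{t:x_0+tv\in T\}$.

The set $T'$ contains all $\sum\sigma_kb^{-|u|k}$ with $\sigma_k\in\{0,1\}$, so it is uncountable. For each $n$, the open set $\{t:b^n(x_0+tv)\in O\}$ is nonempty and has period $b^{-n}$. The numbers $t$ lying in infinitely many of these sets form a dense $G_\delta$, which misses $T'$ by Lemma \ref{semigroup}(a).
\end{proof}

\begin{lem}\label{small}
Under the hypothesis of Theorem \ref{tail}, there are a power $R\ge16$ of $r$ and an uncountable locally definable $\Lambda$-invariant tail set $Y\subseteq\R$ with the following property. For each $x\in Y$, the fractional part of $R^kx$ lies in $(0,\frac14)$ for all large $k$.
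\end{lem}
\begin{proof}
By Lemmas \ref{line} and \ref{semigroup}(c), there is an uncountable thin locally definable $T\subseteq\R$. Preorder the sets $K_f$, for $f$ accepting, by inclusion up to translation. Choose an uncountable $K_e$ that is maximal. We first claim that the compact set
\[
H=\{t\in\T:K_e+t\subseteq K\}
\]
is finite.

Suppose that distinct points $t_k\in H$ converge to $t$. By extending an $e$-admissible word $u$ finitely many times, we may arrange that $K_e(u)+t$ is contained in or disjoint from $K_f$, for each accepting $f$. Let $n=|u|+1$.

If $K_e(u)+t\subseteq K_f$, then $K_e+b^nt\subseteq K_f$ by Lemma \ref{semigroup}(b). By maximality, $K_e$ in turn contains a translate of $K_f$. A compact subset of $\T$ cannot properly contain a translate of itself, so $K_f=K_e+b^nt$. For large $k$, the set $K_e(u)+t_k$ misses all the other $K_f$, and is therefore covered by these. Multiplying by $b^n$ gives $K_e+b^nt_k\subseteq K_e+b^nt$. So $b^n(t_k-t)$ lies in the stabilizer of $K_e$, which is finite because $K_e\ne\T$. This contradiction proves the claim.

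Since $bH\subseteq H$, we have $MH=0$ for some $M\ge1$. Put $\eta=1/(20M)$. By compactness, there are a finite set $P\subseteq K_e$ and $\delta>0$ such that
\begin{equation}\label{force}
\operatorname{dist}(p+t,K)\le\delta\text{ for all }p\in P\quad\Longrightarrow\quad\operatorname{dist}(t,H)<\eta.
\end{equation}
Fix $n\ge1$ with $b^{-n}\le\delta$. For $p\in P$, let $u_p$ be the length-$n$ prefix of a word of $X_e$ representing $p$, and choose letters with $h(\alpha_pu_p\beta_p)=e$. As $K_e$ is infinite, Lemma \ref{semigroup}(b) also gives words $z\ne z'$ of equal length with image $e$. Put
\[
y_p=\nu\big((u_p\beta_pz\alpha_p)^\omega\big),\qquad R=b^{n+|z|+2},\qquad Y_0=\{x:x+y_p\in T\text{ for all }p\in P\}.
\]
Replacing $z$ by $z'$ in any set of blocks keeps $y_p$ in $T$, and changes it by an amount that does not depend on $p$. So $Y_0$ is uncountable.

Let $x\in Y_0$. For large $k$ we have $R^k(x+y_p)\in K$ for all $p$, and $R^ky_p$ is within $\delta$ of $p$ in $\T$. By \eqref{force}, $R^kMx$ is within $\frac1{20}$ of an integer. Now take $Y=MY_0+y_0+\Lambda$, where $y_0\in(R-1)^{-1}\Z\cap[\frac1{16},\frac3{16}]$.
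\end{proof}

For a power $R$ of $r$ and a finite set $\Delta\subseteq\Z$, put
\[
\dig{\Delta}{R}=\Big\{\sum_{k\ge1}\xi_kR^{-k}:\xi_k\in\Delta\Big\}+\Lambda.
\]
Here intervals $\Delta$ are intervals of integers. We shall often use the following uniqueness principle for integers $\xi_k$:
\begin{equation}\label{unique}
\text{if $|\xi_k|\le R-2$ eventually and $\textstyle\sum\xi_kR^{-k}\in\Lambda$, then $\xi_k=0$ eventually.}
\end{equation}
Indeed, for large $n$ the number $\sum_{k>n}\xi_kR^{n-k}$ is an integer of absolute value less than $1$.

\begin{lem}\label{sandwich}
Under the hypothesis of Theorem \ref{tail}, there are an integer $c\ge1$, a power $R>4c$ of $r$, and a locally definable $\Lambda$-invariant set $Z$ with
$\dig{\{0,c\}}{R}\subseteq Z\subseteq\dig{[0,c]}{R}$.
\end{lem}
\begin{proof}
Apply the semigroup construction to the set $Y$ of Lemma \ref{small}, with $b$ a power of the base given there. The base-$b$ digits of each point of $Y$ are then eventually less than $b/4$.

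Let $\mathcal E$ be the set of accepting idempotents that are images of two different words of equal length. By padding, one length $n$ serves for all of $\mathcal E$. Call a word \emph{admissible} if it is $e$-admissible for some $e\in\mathcal E$. An accepting idempotent outside $\mathcal E$ gives only eventually constant words. So for each $x\in Y\setminus(b-1)^{-1}\Lambda$, all sufficiently late factors of the representation of $x$ modulo $1$ are admissible. In particular $\mathcal E\ne\emptyset$.

Let $\alpha w\beta$ be the largest admissible word of length $n+4$, where $\alpha$ and $\beta$ are letters. By Lemma \ref{semigroup}(b), $\alpha$ is the largest admissible letter. Write $e=s\,h(\alpha w\beta)\,t$ with $e\in\mathcal E$, and put $s'=s\,h(\alpha)$ and $t'=h(\beta)t$. Choose a word $w'=\gamma_1z\gamma_2\ne w$, where $|z|=n$, $h(z)=e$, and the letters $\gamma_1,\gamma_2$ have images $h(w)t'$ and $s'h(w)$. Then
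\[
s'h(w')t'=e^3=e=s'h(w)t'.
\]
So $\alpha w'\beta$ is admissible, and $[w']<[w]$.

Next choose letters $\gamma,\beta',\alpha'$ with images $ts$, $t's$ and $h(w)t's'$. Then $h(\beta\gamma\alpha)=t's'$ and $h(\beta'\alpha\alpha')=t'es'$. By Fact \ref{buchi}(2), the numbers
\[
y=\nu\big((\alpha w\beta\gamma)^\omega\big),\qquad y'=\nu\big((\alpha'w\beta'\alpha)^\omega\big)
\]
lie in $Y$, and they remain in $Y$ when $w$ is replaced by $w'$ in any set of blocks. Put $R=b^{n+5}$ and $c=b^2([w]-[w'])<R/b$. Let $\tilde y$ and $\tilde y'$ be the results of making the replacement in every block, that is, of subtracting $c/(R-1)$. Define
\[
Z=\{x:y-x,\ y'-x,\ \tilde y+x,\ \tilde y'+x\in Y\}.
\]
Then $\dig{\{0,c\}}{R}\subseteq Z$.

Let $x\in Z\setminus(R-1)^{-1}\Lambda$, so that none of the four points lies in $(b-1)^{-1}\Lambda$. Let $y_j$ be the $j$-th digit of $y$, and similarly for $y',\tilde y,\tilde y'$. Define integers $x_j$ by letting $y_j-x_j$ be the $j$-th digit of $y-x$ modulo $1$. Then $x\equiv\sum x_jb^{-j}\pmod\Lambda$. All digits involved are eventually less than $b/4$. So by \eqref{unique} in base $b$, the digits of the other three points are eventually $y'_j-x_j$, $\tilde y_j+x_j$ and $\tilde y'_j+x_j$.

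Consider a late block, and let $\xi$ be the integer with base-$b$ digits $x_j$ in that block. At the last position of the block, both $\alpha-x_j$ and $\alpha+x_j$ are admissible letters, so $x_j=0$. On the other $n+4$ positions, $y-x$ and $\tilde y+x$ show admissible words with values
\[
[\alpha w\beta]-\xi/b\qquad\text{and}\qquad[\alpha w\beta]-c/b+\xi/b.
\]
Maximality gives $0\le\xi\le c$. Thus $Z\subseteq\dig{[0,c]}{R}\cup(R-1)^{-1}\Lambda$. It remains to delete from $Z$ the finitely many cosets of $\Lambda$ that lie outside $\dig{[0,c]}{R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Take $Z,c,R$ from Lemma \ref{sandwich}. For $j\ge1$ let $y=c\sum_{j\nmid k}R^{-k}$. By \eqref{unique}, the set $Z\cap(Z-y)$ satisfies the same inclusions with $R^j$ in place of $R$. So we may assume $R\ge c^2+c+2$.

Let $Z'$ be the sum of $c$ copies of $Z$. Then
\[
\dig{\{0,c,2c,\dots,c^2\}}{R}\subseteq Z'\subseteq\dig{[0,c^2]}{R}.
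\]
Put $\bar c=c/(R-1)$. We claim that $x\in Z$ lies outside $\dig{\{0,c\}}{R}$ if and only if
\[
\exists z\in Z\setminus\Lambda\quad\big(cx-z\in Z'\ \text{ and }\ c(\bar c-x)-z\in Z'\big).
\]
Let $x$ have digits $x_k\in[0,c]$ modulo $\Lambda$. If $0<x_k<c$ infinitely often, let $z$ have digit $c$ at those positions and $0$ elsewhere. Conversely, given $z$ with digits $z_k\in[0,c]$, \eqref{unique} shows that eventually $z_k\le cx_k$ and $z_k\le c(c-x_k)$. Since $z_k>0$ infinitely often, the claim follows. Hence $\dig{\{0,c\}}{R}$ is locally definable.

For $J\subseteq\N_{>0}$ put $\iota(J)=c\sum_{k\in J}R^{-k}$. By \eqref{unique}, $\iota$ induces a bijection from $\calP(\N_{>0})/\mathrm{fin}$ onto $\dig{\{0,c\}}{R}/\Lambda$. Moreover, $J\cap J'$ is finite if and only if $\iota(J)+\iota(J')\in\dig{\{0,c\}}{R}$. Disjointness defines the Boolean operations, so $\calM$ interprets this atomless Boolean algebra. The formula $x\cap a=a'$ has TP$_2$ there: take pairwise disjoint nonzero $a_i$, and distinct $a'_{ij}\le a_i$.

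Under $\iota$, the shift is multiplication by $R$, and eventually periodic sets correspond to rationals. With these available, we can define every B\"uchi-recognizable set $L$ of tuples of subsets of $\N_{>0}$ that is invariant under finite changes. Let $Q_k$ be the set of states that an automaton for $L$ can reach in exactly $k$ steps; this sequence is eventually periodic. By invariance, a word $w$ is in $L$ exactly when there are states $q_k$, infinitely many of them accepting, such that for all large $k$ we have $q_k\in Q_k$ and $(q_k,w_{k+1},q_{k+1})$ is a transition. Coding $(q_k)$ by finitely many sets makes this a first-order condition modulo finite sets.

Finally, let $T\subseteq\R^d$ be a tail set, which we may assume to be $\Lambda^d$-invariant. Expanding $x/c$ in base $R$ shows that every real $x$ is congruent modulo $\Lambda$ to some $\iota(J_1)+\dots+\iota(J_{R-1})$. The tuples of sets that represent points of $T$ in this way form a B\"uchi-recognizable set invariant under finite changes. So $T$ is locally definable.
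\end{proof}

\section{The classification and the tameness dichotomy}\label{secclass}

The sets $r^{-\ell\N}$ are polyhedral, while $D$ and $E$ are piecewise invariant of finite type. By Lemma \ref{defD}, $(\calR,E)$ defines $D$. The tail set $E+\Lambda$ is nonlinear, since it and its complement are uncountable. So by Theorem \ref{tail}, $(\calR,E)$ locally defines every tail set and has TP$_2$. Also, $(\calR,D,U)$ defines each set
\[
r^{-\ell\N}=\{u\in U:1-u\in(r^\ell-1)\Lambda\}.
\]

\begin{prop}\label{nip}
The structure $(\calR,D,U)$ has NIP.
\end{prop}
\begin{proof}
The sets $D$ and $U$ are symmetric, so all definable sets are symmetric by Lemma \ref{closure}. The set $E$ is not symmetric: each subinterval of $[0,1]$ contains irrationals both in and out of $E$, and any irrational is sent to any other by some $\theta$. So $E$ is not definable. By Theorem \ref{tail}, all locally definable tail sets are therefore linear.

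By Proposition \ref{normal} and Lemma \ref{poly}, each definable set is now a Boolean combination of sets definable in some $\calR_{r,\ell}$ and sets $\{x:\phi(x)\in c+\Lambda\}$. The former have NIP by Fact \ref{known}. For the latter, under any partition of the variables, two fibers are equal or disjoint.
\end{proof}

\begin{thm}[Theorem \ref{A}]\label{classification}
If $A\subseteq[0,1]^d$ is $r$-regular, then $\calR_A$ is interdefinable with one of
\[
\calR,\quad \calR_{r,\ell},\quad (\calR,D),\quad(\calR,D,U),\quad(\calR,E),\quad(\calR,E,U),\quad(\calR,V_r),
\]
and this structure can be computed from an automaton for $A$. No two of these structures are interdefinable, even with parameters.
\end{thm}
\begin{proof}
By Fact \ref{brw}, we may assume that $\calR_A$ does not define $V_r$. By Theorem \ref{dichotomy}, $A$ is piecewise invariant. If $U$ is not definable, Proposition \ref{finitetype} lets us choose an arrangement with $S$ finite, so that all unions of faces are semilinear.

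Suppose that $D$ is not definable. By Lemma \ref{defD}, $A$ is a union of faces. We get $\calR$ if $U$ is not definable, and some $\calR_{r,\ell}$ otherwise, by Lemma \ref{poly}.

Suppose that $D$ is definable, and write $A=\bigcup(P_i\cap T_i)$ as in Proposition \ref{normal}. The $P_i$ are semilinear if $U$ is not definable. In any case they are definable in $(\calR,D,U)$, by Lemma \ref{poly}. If all the $T_i$ are linear, we get $(\calR,D)$ or $(\calR,D,U)$. Otherwise $E$ is definable by Theorem \ref{tail}, and we get $(\calR,E)$ or $(\calR,E,U)$.

We now separate the structures, allowing parameters. By Lemma \ref{closure}, a subset of $\R$ definable in $(\calR,E,U)$ is a fiber of a piecewise invariant set. It is therefore $N\Lambda$-invariant within each complementary interval of some countable compact set. Hence
\begin{equation}\label{nocantor}
(\calR,E,U)\text{ defines no Cantor set,}
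\end{equation}
and in particular it does not define $V_r$. For $(\calR,E)$ the compact set can be taken finite, so $U$ is not definable there. By Fact \ref{known}, $\calR_{r,\ell}$ does not define $D$. By Proposition \ref{nip}, $(\calR,D,U)$ does not define $E$.

It remains to recover $\ell$ from $\calR_{r,\ell}$. Write a proper elementary extension as a direct sum of $\Q$-vector spaces $\mathfrak m\oplus\mathfrak n$, where $\mathfrak m$ is the set of infinitesimals and $\R\subseteq\mathfrak n$. The map that multiplies $\mathfrak m$ by $r^\ell$ and fixes $\mathfrak n$ is an automorphism fixing $\R$ pointwise. If $r^{-\ell'\N}$ is definable with real parameters, this map preserves it, and so $\ell'\mid\ell$.

For the algorithm, enumerate the structures on the list together with candidate definitions in both directions, and test each pair of definitions using Fact \ref{brw}. By what we have proved, some test succeeds.
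\end{proof}

\begin{cor}[Theorem \ref{B}]\label{tameness}
For $r$-regular $A\subseteq[0,1]^d$, each of NIP and NTP$_2$ for $\calR_A$ is equivalent to definability of $A$ in $(\calR,D,U)$, and to undefinability of $E$ in $\calR_A$. Likewise, d-minimality is equivalent to definability of $A$ in some $\calR_{r,\ell}$, and to undefinability of $D$ in $\calR_A$.
\end{cor}
\begin{proof}
The last three structures in Theorem \ref{classification} define $E$, and so have TP$_2$. The others are reducts of $(\calR,D,U)$, which has NIP. The last five define $D$, and so are not d-minimal. The others are d-minimal by Fact \ref{known}.
\end{proof}

\begin{cor}[Theorem \ref{C}]\label{closed}
For $r$-regular $A\subseteq[0,1]^d$, the structure $\calR_A$ defines a Cantor set if and only if it defines $V_r$. If $A$ is a Boolean combination of closed sets, then $\calR_A$ is interdefinable with $\calR$, some $\calR_{r,\ell}$, or $(\calR,V_r)$.
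\end{cor}
\begin{proof}
There are $r$-regular Cantor sets, and every structure on the list other than $(\calR,V_r)$ is a reduct of $(\calR,E,U)$. So the first claim follows from \eqref{nocantor}. For the second, if $V_r$ is not definable then $A$ is polyhedral by Theorem \ref{dichotomy} and Lemma \ref{constructible}. Hence $A$ is definable in some $\calR_{r,\ell}$, and Theorem \ref{classification} applies.
\end{proof}

\begin{rmk}
A polyhedral set is a countable union of convex sets, so its Hausdorff dimension is an integer. Thus every closed $r$-regular subset of $[0,1]^d$ of non-integer dimension defines $V_r$. The Sierpi\'nski carpet, for $r=3$, is an example whose projections are intervals.
\end{rmk}

\section{Automatic sets of integers in higher arity}

A subset of $\N^d$ is \emph{$r$-automatic} if the base-$r$ representations of its points form a regular language. We use three known results.

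\begin{fact}\label{intfacts}
\begin{enumerate}
\item The $r$-automatic sets are exactly the sets definable in the expansion of $(\N,+)$ by the relation ``$u$ is a power of $r$ dividing $x$'' \cite{BHMV}.
\item If $X\subseteq\N^d$ is $r$-automatic and not definable in $(\N,+)$, then $(\N,+,X)$ defines $r^\N$ \cite{MV,Bes}.
\item A regular language with a bounded number of words of each length is a finite union of languages $uv^*w$ \cite{PS}.
\end{enumerate}
\end{fact}

\begin{thm}[Theorem \ref{D}]\label{integers}
If $X\subseteq\N^d$ is $r$-automatic, then either $X$ is definable in $(\N,+,r^\N)$, or $(\N,+,X)$ defines all $r$-automatic sets.
\end{thm}
\begin{proof}
We work in $\calP=(\Z,<,+,r^\N)$ and $\calM=(\Z,<,+,X)$, treating sets of rationals with bounded denominator by clearing denominators. The structure $\calP$ defines the residue of $n$ modulo any $\ell$ from $r^n$, by a congruence modulo $r^\ell-1$. Suppose that both alternatives fail. Then $\calM$ defines $r^\N$, but not the relation $r^n\mid x$. Keep the notation $I,Q,B,\calF,f_a$ of Theorem \ref{dichotomy}.

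\emph{Step 1: a minimal bad window.} For $m\in\Z^d$, the \emph{window} $W_m$ is the sequence
\[
W_m(n)=(X-r^nm)\cap r^nQ\qquad(n\in\N).
\]
It is determined by the states reached on reading those $m+m'$, with $m'\in\Z^d\cap Q$, that lie in $\N^d$. So there are finitely many windows. For $f(x)=r^{-j}(x+m')$ in $\calF$, put $W^f(n)=(W(n+j)-r^nm')\cap r^nQ$. Then $W_m^f=W_{r^jm+m'}$ and $(W^f)^g=W^{f\circ g}$.

Call $W$ \emph{bad} if $\{(r^n,x):x\in W(n)\cap r^nI\}$ is not definable in $\calP$. Then $W_0$ is bad, and every bad $W$ has a bad $W^{f_a}$. Exactly as before, we obtain a bad $W=W_m$ and a map $f$ with the two properties listed in Step 1 of Theorem \ref{dichotomy}. Let $p\in I$ be the fixed point of $f$ and $r^{-\ell}$ its ratio. Put $L=(r^\ell-1)^{-1}\Z^d$, so that $p\in L$.

Since $W^f=W$, for each residue $j$ modulo $\ell$ there is a set $C_j\subseteq L$, definable in $\calM$, with
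\[
W(n)-r^np=C_j\cap r^n(Q-p)\qquad\text{for all }n\equiv j\pmod\ell.
\]
As $W$ is bad, some $C=C_j$ is not definable in $\calP$. Let $G=\{t\in L:C+t=C\}$, and let $\Pi$ be its real span.

\emph{Step 2: occurrences of $C$.} The set of pairs $(t,r^n)$ such that $C-t$ and $C$ agree on $\frac12r^nB$ is automatic on each orthant. Hence there is $\delta\in(0,\frac12)$ such that any such pair with $|t|\le\delta r^n$ has $t\in G$. Indeed, pumping the zeros after the leading digit of $r^n$ makes $n$ arbitrarily large and leaves $t$ fixed.

Let $\mu$ be a linear form that vanishes on $\Pi$ and takes integer values on $L$. Put
\[
Z_n=\{x\in L:(X-x)\cap r^nB=C\cap r^nB\}.
\]
Each $x\in Z_n$ can be written $r^nm'+t$, with $m'\in\Z^d$ and $t\in O(W_{m'},n)$, where
\[
O(W',n)=\{t\in L\cap r^nI:(W'(n)-t)\cap r^nB=C\cap r^nB\}.
\]
As in Lemma \ref{cone}, two points of $O(W',n)$ at distance at most $\delta r^n$ differ by an element of $G$. So $\mu(O(W',n))$ has size bounded independently of $n$.

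Add a fixed multiple of $r^n$ to make these numbers nonnegative, and write them with $n+n_0$ digits for a fixed large $n_0$. As $n$ varies, we obtain a language to which Fact \ref{intfacts}(3) applies. The values of the words in $uv^*w$ have the form $\alpha r^n+\beta$ for fixed rationals $\alpha,\beta$. Consequently there are integers $M,c_0\ge1$ with
\begin{equation}\label{near}
M\mu(Z_n)\subseteq r^n\Z+[-c_0,c_0]\qquad\text{for all }n.
\end{equation}

\emph{Step 3: if $W^g=W$, then the fixed point $q$ of $g$ lies in $p+\Pi$.} Otherwise choose $\mu$ as above with $\mu(q-p)>0$. Pass to iterates of $f$ and $g$ with a common ratio $1/R_1$, and let $h$ be a composite of $k$ of them. Since $W^h=W$, we have $r^nR_1^k(m+h(p))\in Z_n$ for all $n\equiv j\pmod\ell$.

By \eqref{hp}, for these $n$ the set $M\mu(Z_n-Z_n)$ contains all finite sums $\pm cr^n\sum_{i\ge0}\sigma_iR_1^i$ with $\sigma_i\in\{0,1\}$. Here $c=M(R_1-1)\mu(q-p)$ is a positive integer. Let $H_n$ be the sum of $\{0,r^n,\dots,cr^n\}$ and $R_1-1$ copies of $M\mu(Z_n-Z_n)$. Then $H_n\supseteq r^n\Z$ for $n\equiv j\pmod\ell$. By \eqref{near}, there is $c_1$ with $H_n\subseteq r^n\Z+[-c_1,c_1]$ for all $n$.

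Choose $i_0$ with $r^{i_0}>c_1$. Then $r^n\mid x$ if and only if $r^ix\in H_{n+i}$ for some $i$ with $i_0\le i<i_0+\ell$. This is a definition in $\calM$, a contradiction.

\emph{Step 4: conclusion.} By Step 3, $g(Q)$ meets $p+\Pi$ whenever $W^g$ is bad. Take a rational projection $\pi$ with kernel $\Pi$, and let
\[
P=\{x:\tfrac14r^{-\ell}\le|\pi x|\le\tfrac14,\ |x-\pi x|\le\tfrac14\}.
\]
Then $p+P$ is covered by finitely many small cubes $g(I)$ for which $W^g$ is not bad. Therefore
\[
C'=C\cap\bigcup_{n\equiv j\ (\mathrm{mod}\ \ell)}r^nP
\]
is definable in $\calP$. The group $G$ is a cocompact lattice in $\Pi$. So every $x\in L$ with $|\pi x|$ large is congruent modulo $G$ to a point of one of these sets $r^nP$, and the remaining points of $L$ form finitely many cosets of $G$. Thus $C$ is the union of $C'+G$ and finitely many cosets of $G$. It is therefore definable in $\calP$, a contradiction.
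\end{proof}

\begin{rmk}
Let $A\subseteq\R^d$ be regular and possibly unbounded. There are finitely many tiles $(A-m)\cap[0,1)^d$ with $m\in\Z^d$, and the set of $m$ giving each tile is automatic on each orthant. Over $(\calR,\Z)$, the set $A$ is interdefinable with these tiles together with these sets of integers. So Theorems \ref{A} and \ref{D} also describe $(\calR,\Z,A)$. We have not classified the expansions by unbounded regular sets that do not define $\Z$.
\end{rmk}

\end{document}
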